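\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcN}{\mathcal N}
\newcommand{\bbN}{\mathbb N}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rp}[1]{\textstyle\prod\nolimits_{#1}}
\DeclareMathOperator{\Spec}{Spec}
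\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Pts}{Pts}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\colim}{colim}

\title{Constructing generalized schemes from arbitrary local objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\colon\mcP\to\mcA$ be any functor into a precontinuous category, for instance a locally finitely presentable one. We prove that the associated locally ringed spaces admit a spectrum functor if and only if $U$ is a right multi-adjoint whose local forms satisfy two orthogonality conditions against ultraproducts. This extends the existence theorem of Jurka, Perutka and Vok\v{r}\'{\i}nek to an exact criterion with no presentability hypothesis, and it applies to the Berkovich spectrum. Among complete lattices, the criterion is valid precisely for the precontinuous ones. Further, whenever the spectrum exists, we prove that schemes defined as spaces are equivalent to schemes defined as functors, without assuming that the spectrum functor is fully faithful.
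\end{abstract}

\tableofcontents

\section{Introduction}

A commutative ring does not map to a universal local ring, but it does map to a universal sheaf of local rings, once the base space is allowed to vary. This sheaf is the spectrum. Since the work of Hakim \cite{Hakim}, it has been natural to ask which other notions of ``local object'' behave in the same way. Given a category $\mcA$ and a subcategory $\mcP$, one considers spaces with an $\mcA$-valued sheaf, and among them those with stalks in $\mcP$. The problem is to find a right adjoint to the inclusion
\[\Top_{\mcA,\mcP}\longrightarrow\Top_\mcA .\]

The standard answers are sufficient conditions of a finitary nature. Coste \cite{Coste} uses finitary first-order theories; see Aratake \cite{Aratake} for detailed proofs. Lurie \cite{DAG} gives an $\infty$-categorical version. The main theorem of Jurka, Perutka and Vok\v{r}\'{\i}nek \cite[Theorem~2.2]{JPV} constructs the adjoint when $\mcA$ is locally finitely presentable and $\mcP$ is defined by injectivity with respect to cones of epimorphisms between finitely presentable objects. The approach of Diers \cite{Diers}, developed by Osmond \cite{Osmond}, starts from a functor $U\colon\mcP\to\mcA$. It still requires $\mcA$ to be locally finitely presentable, and the stalks of the spectrum to be built from finitely presentable pieces of a special kind.

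We give a necessary and sufficient condition. The functor $U$ is arbitrary and need not be described by cones or by a theory. The category $\mcA$ need not be generated by finitely presentable objects: only two exactness properties of its filtered colimits are used. This gives spectra outside the above frameworks, even when $\mcA$ is a presheaf category. It also exhibits the Berkovich spectrum, with its Hausdorff topology, as the spectrum for the category of seminormed rings.

With no finite localizations available, there are no distinguished open sets to start from. We construct the spectrum from its convergent filters instead. Describing spaces by convergence goes back to Barr \cite{Barr}. For sheaves of sets, the description by maps from stalks to ultraproducts appears in the work of Lurie \cite{Ultra} and Saadia \cite{Saadia}, and the comonad that we use is Godement's. Diers used ultraproducts for a different purpose, to characterize compactness of spectra (see \cite[Section~1]{Osmond}).

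The last main theorem of \cite{JPV} identifies schemes with certain functors on $\mcA$, under the hypothesis that $\Spec$ is fully faithful. Results of this type go back to Demazure and Gabriel \cite{DG}; see also \cite{Vezzani,Coulembier}. The recent framework of \cite{Toolkit} likewise assumes a subcanonical topology. For finitary geometries, Lurie \cite[Section~2.4]{DAG} proves that the functor of points is fully faithful without such an assumption. We prove full faithfulness and determine the essential image for every $U$ that has a spectrum.

\section{Main results}

All categories are locally small. We use the following notion of Ad\'amek, Lawvere and Rosick\'y \cite{ALR}.

\begin{definition}
A complete category $\mcA$ with filtered colimits is \emph{precontinuous} if
\begin{itemize}
\item[(P1)] filtered colimits commute with finite limits;
\item[(P2)] for every set of filtered diagrams $D_j\colon\mathcal K_j\to\mcA$, the canonical map
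\[\colim_{(k_j)\in\prod\mathcal K_j}\ \prod\nolimits_j D_j(k_j)\longrightarrow\prod\nolimits_j\colim D_j\]
is an isomorphism.
\end{itemize}
\end{definition}

Locally finitely presentable categories are precontinuous, as one sees by mapping out of finitely presentable objects. Except in Section~\ref{sec:ambient}, \emph{$\mcA$ is precontinuous and $U\colon\mcP\to\mcA$ is an arbitrary functor}. We call the objects $UQ$ \emph{local} and the maps $Uv$ \emph{admissible}.

\begin{definition}
An \emph{$\mcA$-space} is a space $X$ with an $\mcA$-valued sheaf $\mcO_X$. A map $X\to Y$ is a continuous map $\varphi$ together with a map $\mcO_Y\to\varphi_*\mcO_X$; it induces maps of stalks $\varphi_x\colon\mcO_{Y,\varphi(x)}\to\mcO_{X,x}$.

A \emph{$U$-space} is an $\mcA$-space together with objects $P_x\in\mcP$ and identifications $\mcO_{X,x}\cong UP_x$. A map of $U$-spaces is a map of $\mcA$-spaces together with maps $u_x\colon P_{\varphi(x)}\to P_x$ such that $Uu_x=\varphi_x$. The resulting categories are $\Top_\mcA$ and $\Top_U$.
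\end{definition}

For the inclusion of a replete subcategory, $\Top_U$ is equivalent to the category $\Top_{\mcA,\mcP}$ of \cite{JPV}. We write $R^*$ for the one-point $\mcA$-space with sections $R\in\mcA$, and $Q^*$ for the one-point $U$-space given by $Q\in\mcP$.

A \emph{multi-reflection} of $R$ is a set-indexed family of maps $p_z\colon R\to UP_z$ such that every map $R\to UQ$ equals $Uu\circ p_z$ for exactly one pair $(z,u)$. It is unique up to isomorphism, and its members are the \emph{local forms} of $R$. If every object has a multi-reflection, $U$ is a \emph{right multi-adjoint}.

For a filter $\mcF$ on a set $I$, the \emph{reduced product} of objects $E_i\in\mcA$ is
\[\rp\mcF E_i=\colim_{S\in\mcF}\prod\nolimits_{i\in S}E_i .\]
It is an \emph{ultraproduct} if $\mcF$ is an ultrafilter, possibly principal.

\begin{theorem}\label{thm:spec}
The forgetful functor $\Top_U\to\Top_\mcA$ has a right adjoint $\spec$ if and only if $U$ is a right multi-adjoint and every local form $p\colon R\to UP$ satisfies the following two conditions, for every ultrafilter $\mcF$.
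\begin{itemize}
\item[\textup{(E)}] For any objects $Q_i\in\mcP$, two maps $UP\rightrightarrows\rp\mcF UQ_i$ that agree on $R$ are equal.
\item[\textup{(L)}] For any maps $v_i\colon Q_i'\to Q_i$ in $\mcP$, every commutative square
\[\xymatrix{
R\ar[r]\ar[d]_-p & \rp\mcF UQ_i'\ar[d]^-{\prod_\mcF Uv_i}\\
UP\ar[r]\ar@{-->}[ru] & \rp\mcF UQ_i
}\]
has a diagonal making both triangles commute.
\end{itemize}
\end{theorem}

\begin{proof}
This is proved in Section~\ref{sec:existence}, where $\spec Y$ is also described explicitly.
\end{proof}

We write $\Spec R$ for a $U$-space representing $X\mapsto\mcA(R,\Gamma X)$, where $\Gamma X=\mcO_X(X)$. If $\spec$ exists then $\Spec R=\spec R^*$, but $\Spec$ can exist without $\spec$.

\begin{theorem}\label{thm:Spec}
The $U$-space $\Spec R$ exists if and only if $R$ has a multi-reflection whose members satisfy \textup{(E)} and \textup{(L)} in those instances where the map from $R$ to the ultraproduct is induced by a family of maps $R\to UQ_i$, respectively $R\to UQ_i'$. In that case:
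\begin{itemize}
\item the points of $\Spec R$ are the local forms $p_z$, and the stalk at $z$ is $UP_z$;
\item points $z_i$ converge to $z$ along a filter $\mcF$ if and only if the induced map $R\to\rp\mcF UP_{z_i}$ factors through $p_z$, and the factorization is then unique;
\item if $\mcN_z$ is the neighbourhood filter of $z$ and $\sigma_z\colon UP_z\to\rp{\mcN_z}UP_{z'}$ is the resulting factorization, then $\mcO(V)$ is the equalizer of $\prod\sigma_z$ and the canonical map
\[\prod_{z\in V}UP_z\rightrightarrows\prod_{z\in V}\rp{\mcN_z}UP_{z'} .\]
\end{itemize}
\end{theorem}

\begin{proof}
This is also proved in Section~\ref{sec:existence}.
\end{proof}

Section~\ref{sec:diers} recovers the cone and Diers spectra, and Section~\ref{sec:examples} gives examples beyond them. Part~II shows that (E) and (L) are independent, and that the hypothesis on $\mcA$ is optimal for lattices.

\begin{theorem}\label{thm:lattices}
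A complete lattice $\mcA$ satisfies the conclusion of Theorem~\ref{thm:spec} for all functors $U$ if and only if it is precontinuous.
\end{theorem}

\begin{proof}
See Section~\ref{sec:ambient}.
\end{proof}

Part~I of \cite{JPV} allows certain ambient categories that are not precontinuous. We do not improve its sufficient condition for those, and Example~\ref{ex:frame} shows that our criterion can fail there.

\bigskip

Finally, suppose that $\Spec R$ exists for all $R$. The \emph{functor of points} of a $U$-space is $NX=\Top_U(\Spec-,X)\colon\mcA\to\Set$. We put
\[h_R=N\Spec R\cong\mcA(R,\Gamma\Spec-).\]
If $\Spec$ is fully faithful, this is the representable functor $yR=\mcA(R,-)$.

A map $f\colon S\to S'$ \emph{lands in} an open set $W\subseteq\Spec S$ if the image of $\Spec f$ is contained in $W$. Given an open cover of $\Spec S$, the maps landing in one of its members form a cosieve on $S$, which we call a \emph{Zariski cosieve}. A functor $F\colon\mcA\to\Set$ is a \emph{sheaf} if every compatible family of elements on a Zariski cosieve comes from a unique element of $F(S)$.

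A subfunctor $G\subseteq F$ is \emph{open} if for every $\xi\in F(S)$ there is an open set $W_\xi\subseteq\Spec S$ such that $f_*\xi$ belongs to $G$ exactly when $f$ lands in $W_\xi$. Open subfunctors form a \emph{cover} if they are jointly surjective on local objects.

A $U$-space is a \emph{scheme} if it has an open cover by $U$-spaces isomorphic to open subspaces of spectra. A sheaf is a \emph{scheme} if it has an open cover by functors isomorphic to open subfunctors of the $h_R$.

\begin{theorem}\label{thm:schemes}
Suppose that $\Spec R$ exists for all $R\in\mcA$. Then $N$ is an equivalence between the two categories of schemes. Under this equivalence, the $U$-spaces with an open cover by spectra correspond to the sheaves with an open cover by functors $h_R$.
\end{theorem}

\begin{proof}
The proof occupies Sections~\ref{sec:gluing} and~\ref{sec:schemes}.
\end{proof}

For cone injectivity classes with fully faithful $\Spec$, this is \cite[Theorem~2.6]{JPV}. In general the charts $h_R$ cannot be replaced by sheafified representables, whichever topology is used (Example~\ref{ex:notopology}).

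\part{Existence and description of Spec}

\section{Reduced products and stalks}

\subsection{Filters}

A filter always comes with its underlying set, and it may be improper. A \emph{map of filters} $f\colon\mcF'\to\mcF$ is a map of the underlying sets with $f^{-1}(S)\in\mcF'$ for all $S\in\mcF$. It induces a restriction map
\[f^*\colon\rp\mcF E_i\to\rp{\mcF'}E_{f(i')},\]
functorial in $f$ and natural in $E$.

A family of maps $f_j\colon\mcF_j\to\mcF$ is \emph{covering} if $\mcF$ contains every $S$ such that $f_j^{-1}(S)\in\mcF_j$ for all $j$. For example, $\mcF$ is covered by any family of filters with intersection $\mcF$, such as the ultrafilters containing it. The direct image $f_*\mcF'=\{S\mid f^{-1}(S)\in\mcF'\}$ is covered by $\mcF'$.

Given $\mcF$ on $I$ and filters $\mcG_i$ on sets $J_i$, the \emph{sum} $\sum_\mcF\mcG_i$ consists of the sets $T\subseteq\coprod J_i$ with $\{i\mid T\cap J_i\in\mcG_i\}\in\mcF$. The sets $\coprod_{i\in S}T_i$ with $S\in\mcF$ and $T_i\in\mcG_i$ form a base of it, so (P2) gives
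\begin{equation}\label{eq:sum}
\rp{\sum_\mcF\mcG_i}E_{ij}\cong\rp\mcF\rp{\mcG_i}E_{ij}.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $(f_j\colon\mcF_j\to\mcF)_{j\in J}$ be a covering family. Let $\mcF'$ be the sum of the $\mcF_j$ along the filter $\{J\}$, and let $f\colon\mcF'\to\mcF$ be the induced map. There are maps of filters $d_0,d_1\colon\mcF''\to\mcF'$ with $fd_0=fd_1$ such that, for every family $E$,
\[\rp\mcF E\xrightarrow{\ f^*\ }\rp{\mcF'}E\rightrightarrows\rp{\mcF''}E\]
is an equalizer. The middle term is $\prod_j\rp{\mcF_j}E$, so the maps $f_j^*$ are jointly monic.
\end{lemma}

\begin{proof}
Let $I$ and $I'$ underlie $\mcF$ and $\mcF'$. Let $\mcF''$ be the filter on $I'\times_II'$ generated by the sets $S'\times_IS'$ with $S'\in\mcF'$, and let $d_0,d_1$ be the projections. For each $S'$, the diagram
\[\rp{f(S')}E\to\rp{S'}E\rightrightarrows\rp{S'\times_IS'}E\]
of ordinary products is an equalizer. As the family is covering, the sets $f(S')$ form a base of $\mcF$. Take the colimit over $S'$ and use (P1). The last claim is \eqref{eq:sum}.
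\end{proof}

\subsection{Sheaves}

Let $X$ be a space with neighbourhood filters $\mcN_x$. Points $x_i$ converge to $x$ along $\mcF$ exactly when $x_\bullet\colon\mcF\to\mcN_x$ is a map of filters. For example, if $\mcH_x=\sum_{x':\mcN_x}\mcN_{x'}$ is the sum filter on $X\times X$, then $\pr_2\colon\mcH_x\to\mcN_x$ is a map of filters.

A \emph{continuous family} on $X$ consists of objects $E_x$ and maps $\rho_x\colon E_x\to\rp{\mcN_x}E_{x'}$ such that
\begin{equation}\label{eq:coalgebra}
\ev_x\circ\rho_x=1,\qquad \bigl(\rp{\mcN_x}\rho_{x'}\bigr)\circ\rho_x=\pr_2^*\circ\rho_x .
\end{equation}
Here $\ev_x$ is the projection to $E_x$, and the second equation is read in $\rp{\mcH_x}E$ by \eqref{eq:sum}. The stalks of a sheaf $\mcO$ form a continuous family, with $\rho_x$ the colimit of the maps $\mcO(V)\to\prod_{x'\in V}\mcO_{x'}$. For a convergent family $x_\bullet\colon\mcF\to\mcN_x$ we write
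\[\rho[x_\bullet]=x_\bullet^*\circ\rho_x\colon\mcO_x\to\rp\mcF\mcO_{x_i}.\]

\begin{proposition}\label{prop:sheaves}
\leavevmode
\begin{enumerate}
\item For every sheaf $\mcO$ and every open set $V$, the diagram
\[\mcO(V)\to\prod_{x\in V}\mcO_x\rightrightarrows\prod_{x\in V}\rp{\mcN_x}\mcO_{x'},\]
formed by $\prod\rho_x$ and the canonical map, is an equalizer.
\item Taking stalks is an equivalence between sheaves and continuous families.
\item A map of $\mcA$-spaces $X\to Y$ is the same as a continuous map $\varphi$ together with maps $\varphi_x\colon\mcO_{Y,\varphi(x)}\to\mcO_{X,x}$ such that, for all $x$,
\[\rho_x\circ\varphi_x=\bigl(\rp{\mcN_x}\varphi_{x'}\bigr)\circ\rho[\varphi].\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(W_x)_{x\in V}$ range over the families of open neighbourhoods $x\in W_x\subseteq V$. Each map $\mcO(V)\to\prod_x\mcO(W_x)$ is monic. By (P1) and (P2), so is their colimit $\mcO(V)\to\prod_x\mcO_x$.

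For a fixed family, consider
\[\mcO(V)\to\prod_{x\in V}\mcO(W_x)\rightrightarrows\prod_{x\in V}\prod_{x'\in W_x}\mcO_{x'}.\]
On a generalized element $(s_x)$, the two maps have as $(x,x')$-component the germ at $x'$ of $s_x$ and of $s_{x'}$ respectively. If they agree, then $s_x$ and $s_{x''}$ have equal germs throughout $W_x\cap W_{x''}$. By the previous paragraph they agree on this set, so the $s_x$ glue uniquely. Hence the diagram is an equalizer. By (P1) and (P2), so is its colimit over $(W_x)$, which is the diagram in the statement.

(2) The stalk functor from sheaves to $\mcA^X$ has the right adjoint $E\mapsto(V\mapsto\prod_{x\in V}E_x)$. The coalgebras of the induced comonad are the continuous families. The stalk functor preserves equalizers by (P1) and reflects isomorphisms by (1). It is therefore comonadic, by Beck's theorem.

(3) A family $(\varphi_x)$ gives maps $\mcO_Y(W)\to\prod_{x\in\varphi^{-1}W}\mcO_{X,x}$, natural in $W$. By (1), they factor through $\mcO_X(\varphi^{-1}W)$ if and only if the two sides of the stated equation agree on $\mcO_Y(W)$ for all $x\in\varphi^{-1}W$. Such a factorization is unique. Now pass to the colimit over $W\ni\varphi(x)$.
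\end{proof}

\begin{example}\label{ex:test}
Let $\mcF$ be a filter on $I$ and let $g\colon E_\infty\to\rp\mcF E_i$ be any map. Topologize $I\sqcup\{\infty\}$ so that the points of $I$ are open and the neighbourhoods of $\infty$ are the sets $S\cup\{\infty\}$ with $S\in\mcF$. By (P1), $\rp{\mcN_\infty}E=E_\infty\times\rp\mcF E_i$. The maps $\rho_i=1$ and $\rho_\infty=(1,g)$ satisfy \eqref{eq:coalgebra}, since both sides of the second equation at $\infty$ equal $(1,g,g)$. We obtain an $\mcA$-space $T_g$.

By Proposition~\ref{prop:sheaves}(3), a map $T_g\to Y$ consists of points $y_i$ converging to a point $y$ along $\mcF$, and of maps $f_i\colon\mcO_{y_i}\to E_i$ and $f_\infty\colon\mcO_y\to E_\infty$ with
\[g\circ f_\infty=\bigl(\rp\mcF f_i\bigr)\circ\rho[y_\bullet].\]
\end{example}

\section{Proof of the existence of Spec}\label{sec:existence}

\subsection{The criterion for a single space}

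Let $Y$ be an $\mcA$-space whose stalks have multi-reflections. Let $Z$ be the set of pairs consisting of a point of $Y$ and a local form of its stalk, with projection $\pi\colon Z\to Y$. We write the local form belonging to $z$ as $p_z\colon\mcO_{\pi z}\to UP_z$.

A \emph{test at $z$} consists of a filter $\mcF$, points $y_i$ converging to $\pi z$ along $\mcF$, and maps $f_i\colon\mcO_{y_i}\to UQ_i$. A \emph{solution} of the test is a map $g\colon UP_z\to\rp\mcF UQ_i$ with
\[g\circ p_z=\bigl(\rp\mcF f_i\bigr)\circ\rho[y_\bullet].\]
Tests and solutions can be restricted along maps of filters. Write $f_i=Uu_i\circ p_{z_i}$ with $\pi z_i=y_i$. The maps $p_{z_i}$ form another test at $z$, the \emph{associated minimal test}. We consider two conditions on a test:
\begin{itemize}
\item[(a)] it has at most one solution;
\item[(b)] if it has a solution, then so does the associated minimal test.
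\end{itemize}

\begin{theorem}\label{thm:single}
A terminal $U$-space over an $\mcA$-space $Y$ exists if and only if the stalks of $Y$ have multi-reflections and all tests indexed by ultrafilters satisfy \textup{(a)} and \textup{(b)}.

In that case all tests satisfy \textup{(a)} and \textup{(b)}. The terminal $U$-space has underlying set $Z$ and stalks $UP_z$. Points $z_i$ converge to $z$ along $\mcF$ if and only if the maps $p_{z_i}$ form a solvable test at $z$, and the solution is then $\rho[z_\bullet]$.
\end{theorem}

The proof takes up the next four subsections.

\subsection{Necessity}

Let $c\colon X\to Y$ be terminal. A map of $U$-spaces $Q^*\to X$ is a pair $(x,u\colon P_x\to Q)$, and a map of $\mcA$-spaces $Q^*\to Y$ is a pair $(y,f\colon\mcO_y\to UQ)$. Composition with $c$ is a bijection between these. Hence the maps $c_x$ with $c(x)=y$ form a multi-reflection of $\mcO_y$. We may thus identify $X$ with $Z$, and $c_z$ with $p_z$.

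Let $g$ solve a test $(f_i)$ at $z$, with $f_i=Uu_i\circ p_{z_i}$. The space $T_g$ is a $U$-space with local objects $Q_i$ and $P_z$. The maps $f_i$ and $p_z$ define a map $T_g\to Y$, which lifts to $X$. Restricting to one-point subspaces, we see that the lift is given by $(z_i,u_i)$ at $i$ and by $(z,1)$ at $\infty$. By Example~\ref{ex:test}, the $z_i$ converge to $z$ and
\[g=\bigl(\rp\mcF Uu_i\bigr)\circ\rho[z_\bullet].\]
The right-hand side does not depend on $g$, which proves (a). Since $c$ is a map of $\mcA$-spaces, $\rho[z_\bullet]$ solves the minimal test, which proves (b).

\subsection{From ultrafilters to filters}

For the converse, assume (a) and (b) for ultrafilters.

\begin{lemma}\label{lem:local}
All tests satisfy \textup{(a)} and \textup{(b)}. A test is solvable if its restrictions along a covering family are solvable.
\end{lemma}

\begin{proof}
Every filter is covered by ultrafilters, so the joint monicity in Lemma~\ref{lem:descent} gives (a) for all tests.

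Suppose that the restrictions of a test along a covering family are solvable. In the notation of Lemma~\ref{lem:descent}, the solutions combine to a solution $g'$ of the restriction to $\mcF'$. The maps $d_0^*g'$ and $d_1^*g'$ solve the same test on $\mcF''$, so they are equal by (a). Thus $g'=f^*g$ for some $g$, and $g$ solves the original test because $f^*$ is monic.

Finally, passing to the minimal test commutes with restriction. If a test is solvable, its minimal test is therefore solvable on every ultrafilter containing $\mcF$, and hence solvable.
\end{proof}

\subsection{Topology and structure sheaf}

Say that a family $z_i\in Z$ \emph{tends to} $z$ along $\mcF$ if the $\pi z_i$ converge to $\pi z$ and the test $(p_{z_i})$ at $z$ is solvable. Let $\mcN_z$ be the intersection of all filters on $Z$ along which the identity family tends to $z$.

The projection is a map of filters $\pi\colon\mcN_z\to\mcN_{\pi z}$. By Lemma~\ref{lem:local}, the identity family tends to $z$ along $\mcN_z$ itself. So there is a unique map $\sigma_z\colon UP_z\to\rp{\mcN_z}UP_{z'}$ with
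\begin{equation}\label{eq:sigma}
\sigma_z\circ p_z=\bigl(\rp{\mcN_z}p_{z'}\bigr)\circ\pi^*\rho_{\pi z}.
\end{equation}

\begin{lemma}\label{lem:tends}
A family $z_i$ tends to $z$ along $\mcF$ if and only if $z_\bullet\colon\mcF\to\mcN_z$ is a map of filters. The solution is then $z_\bullet^*\sigma_z$.
\end{lemma}

\begin{proof}
If $z_\bullet$ is a map of filters, restrict $\sigma_z$ along it. Conversely, let $z_i$ tend to $z$. The direct image $\mcG$ of $\mcF$ under $z_\bullet$ is covered by $\mcF$. By Lemma~\ref{lem:local}, the identity family tends to $z$ along $\mcG$, and so $\mcN_z\subseteq\mcG$.
\end{proof}

\begin{proposition}
The $\mcN_z$ are the neighbourhood filters of a topology on $Z$, and $(UP_z,\sigma_z)$ is a continuous family.
\end{proposition}

\begin{proof}
The one-element family with value $z$ tends to $z$, with the identity as solution. By Lemma~\ref{lem:tends}, $z$ lies in every member of $\mcN_z$, and $\ev_z\sigma_z=1$.

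Put $y=\pi z$ and $\mcH_z=\sum_{z':\mcN_z}\mcN_{z'}$. Then $\pi\times\pi\colon\mcH_z\to\mcH_y$ is a map of filters, so the family $\pi\pr_2$ converges to $y$ along $\mcH_z$. Using \eqref{eq:sigma} at $z$ and at each $z'$, and then \eqref{eq:coalgebra} for $Y$, we get
\begin{align*}
\bigl(\rp{\mcN_z}\sigma_{z'}\bigr)\circ\sigma_z\circ p_z
&=\bigl(\rp{\mcH_z}p_{z''}\bigr)\circ(\pi\times\pi)^*\circ\bigl(\rp{\mcN_y}\rho_{y'}\bigr)\circ\rho_y\\
&=\bigl(\rp{\mcH_z}p_{z''}\bigr)\circ\rho[\pi\pr_2].
\end{align*}
Thus $\pr_2$ tends to $z$ along $\mcH_z$. By Lemma~\ref{lem:tends}, $\pr_2\colon\mcH_z\to\mcN_z$ is a map of filters, and
\[\bigl(\rp{\mcN_z}\sigma_{z'}\bigr)\circ\sigma_z=\pr_2^*\circ\sigma_z .\]
The first statement says that $\{z'\mid S\in\mcN_{z'}\}\in\mcN_z$ for every $S\in\mcN_z$. This is the remaining axiom for neighbourhood filters. The second statement completes \eqref{eq:coalgebra}.
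\end{proof}

By Proposition~\ref{prop:sheaves}, $Z$ is now a $U$-space with $\rho_z=\sigma_z$. Equation \eqref{eq:sigma} says that $\pi$ and the $p_z$ form a map of $\mcA$-spaces $c\colon Z\to Y$. Lemma~\ref{lem:tends} gives the description of convergence in Theorem~\ref{thm:single}.

\subsection{The universal property}

Let $X$ be a $U$-space and $\varphi\colon X\to Y$ a map of $\mcA$-spaces. For each $x$ there is a unique pair $(\psi(x),u_x)$ with $\pi\psi(x)=\varphi(x)$ and $\varphi_x=Uu_x\circ p_{\psi(x)}$. Any lift of $\varphi$ to $Z$ must consist of these data, so there is at most one.

Fix $x$ and put $z=\psi(x)$. The maps $\varphi_{x'}$ form a test at $z$ indexed by $\mcN_x$. By Proposition~\ref{prop:sheaves}(3), it is solved by $\rho_x\circ Uu_x$. By (b), the family $\psi$ tends to $z$ along $\mcN_x$, so $\psi$ is continuous at $x$. The map $(\rp{\mcN_x}Uu_{x'})\circ\psi^*\sigma_z$ solves the same test, and by (a) it equals $\rho_x\circ Uu_x$. By Proposition~\ref{prop:sheaves}(3) again, $\psi$ and the $u_x$ form a map of $U$-spaces lifting $\varphi$. This proves Theorem~\ref{thm:single}.\qed

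\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Suppose that $U$ is a right multi-adjoint satisfying (E) and (L). For any $Y$, condition (E) gives (a), and (L) applied to the maps $u_i\colon P_{z_i}\to Q_i$ gives (b). So $\spec$ exists.

Conversely, let $\spec$ exist. Theorem~\ref{thm:single} for the spaces $R^*$ shows that $U$ is a right multi-adjoint. Let $p\colon R\to UP$ be a local form and let $r\colon R\to\rp\mcF UQ_i'$ be any map. Take $Y=T_r$, and consider tests at $(\infty,p)$ with $y_i=i$, so that $\rho[y_\bullet]=r$. Condition (a) for the test $f_i=1$ gives (E).

Now let $r$ be the top of a square as in (L), with bottom $g$. Then $g$ solves the test $f_i=Uv_i$. Write the identity of $UQ_i'$ as $Uw_i\circ p_i$ with $p_i$ a local form. Then $f_i=U(v_iw_i)\circ p_i$, so the associated minimal test is $(p_i)$. By (b) it has a solution $h$. The map $d=(\rp\mcF Uw_i)\circ h$ satisfies $dp=r$, and (E) gives $(\rp\mcF Uv_i)\circ d=g$.
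\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spec}]
Maps $X\to R^*$ correspond to maps $R\to\Gamma X$, so we apply Theorem~\ref{thm:single} to $Y=R^*$. A test is now simply a filter with a family of maps $R\to UQ_i$. Thus (a) is the stated case of (E), and (b) follows from the stated case of (L).

Conversely, assume (a) and (b), and consider a square as in (L) whose top is induced by maps $f_i'\colon R\to UQ_i'$. Its bottom solves the test $(Uv_i\circ f_i')$, which has the same minimal test as $(f_i')$. By (b) this minimal test is solvable, and hence so is $(f_i')$. By (a), its solution is a diagonal. The description of $\Spec R$ follows from Theorem~\ref{thm:single} and Proposition~\ref{prop:sheaves}(1).
\end{proof}

\section{Connection to cones and to the spectrum of Diers}\label{sec:diers}

Let $\mcL$ be the class of all maps in $\mcA$ that satisfy (E) and (L). Equivalently, $\mcL$ consists of the maps left orthogonal to the ultraproducts of admissible maps and to the diagonals $M\to M\times M$ of the ultraproducts $M$ of local objects. As a left orthogonality class, it is closed under pushouts, transfinite composites, retracts and colimits in the arrow category.

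\begin{corollary}\label{cor:finitary}
Let $U$ be a right multi-adjoint. Consider the maps $a\colon A\to B$ between finitely presentable objects such that
\begin{itemize}
\item two maps from $B$ to a local object that agree on $A$ are equal;
\item $a$ has the left lifting property with respect to admissible maps.
\end{itemize}
If every local form is obtained from such maps by the operations just listed, then $\spec$ exists.
\end{corollary}

\begin{proof}
The functors $\mcA(A,-)$ and $\mcA(B,-)$ preserve ultraproducts, and ultraproducts of sets preserve injections and surjections. Hence $a\in\mcL$.
\end{proof}

For a set of cones as in \cite{JPV}, the subcategory $\mcP$ is multi-reflective, and its local forms are transfinite composites of pushouts of coproducts of the cone components \cite[Section~5]{JPV}. So Corollary~\ref{cor:finitary} contains the existence statement of \cite[Theorem~2.2]{JPV}. The next proposition recovers the topology described there, on taking the $K_\alpha$ to be finite localizations.

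\begin{proposition}\label{prop:basis}
Let $\mcA$ be locally finitely presentable and let $\Spec R$ exist. For $k\colon R\to K$ finitely presentable in $R/\mcA$, the set
\[\Pts k=\{z\mid p_z\text{ factors through }k\}\]
is open. If $p_z$ is a directed colimit of such maps $k_\alpha\colon R\to K_\alpha$, then the sets $\Pts k_\alpha$ form a neighbourhood basis of $z$.
\end{proposition}

\begin{proof}
We work in $R/\mcA$. Given $K\to UP_z$, its composite with $\sigma_z$ factors through $\prod_{z'\in S}UP_{z'}$ for some $S\in\mcN_z$. Then $S\subseteq\Pts k$, so $\Pts k$ is open.

Let $I$ be the set of triples $(\beta,z',h\colon K_\beta\to UP_{z'})$, and let $\mcF$ be generated by the subsets $I_\alpha=\{\beta\ge\alpha\}$. The evident maps $K_\alpha\to\prod_{I_\alpha}UP_{z'}$ induce a map $UP_z\to\rp\mcF UP_{z'}$. So the points $z'$ converge to $z$ along $\mcF$. Hence each neighbourhood of $z$ contains the image of some $I_\alpha$, and this image contains $\Pts k_\alpha$.
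\end{proof}

In \cite[Section~7]{JPV}, following \cite{Osmond}, a \emph{Diers context} is a right multi-adjoint $U$ into a locally finitely presentable category with the following property: each local form of $R$ is the filtered colimit of its factors $R\to K$ that are finitely presentable in $R/\mcA$ and left orthogonal to the admissible maps. The existence of $\spec$ is quoted there for all Diers contexts.

In this formulation the statement needs further hypotheses, by Examples~\ref{ex:E} and~\ref{ex:L}, and Corollary~\ref{cor:finitary} supplies them. The construction in \cite{Osmond} uses pushouts of orthogonal maps between finitely presentable objects, which excludes the second example but not the first.

\section{Further examples}\label{sec:examples}

\subsection{A spectrum outside the Diers contexts}

\begin{corollary}\label{cor:full}
Let $\mcP\subseteq\mcA$ be a full subcategory closed under ultraproducts. Then $\spec$ exists if and only if $\mcP$ is multi-reflective.
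\end{corollary}

\begin{proof}
By fullness and closure under ultraproducts, all the maps between local objects and ultraproducts in (E) and (L) lie in $\mcP$. So (E) is the uniqueness in the definition of a multi-reflection. In a square as in (L), the top map factors through some local form. By uniqueness this local form is $p$, and by (E) the factorization is a diagonal.
\end{proof}

Let $\mcA$ be the presheaf category of towers of sets $R_0\leftarrow R_1\leftarrow\cdots$. Let $\mcP$ be the full subcategory of towers with non-empty terms and constant transition maps. It is closed under ultraproducts. It is also reflective: the reflection of $R$ is obtained by adding a point $*$ to each $R_n$ and identifying the image of $R_{n+1}$ with $*$. Therefore $\spec$ exists.

This is not a Diers context, and in particular it is not given by cones as in \cite{JPV}. Indeed, the local form of the empty tower is the terminal tower $1$. Let $Q\in\mcP$ have terms $\{0,1\}$ and transition maps constant at $0$. A finitely presentable tower $K$ has finitely many elements in total. If it is non-empty, it has at least two maps to $Q$, since its highest non-empty term can be mapped arbitrarily. So $\emptyset\to K$ is not orthogonal to $Q\to1$.

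That finitary reflective subcategories need not be finitary orthogonality classes is a known phenomenon; see \cite{HAR,Jurjens}.

\subsection{The Berkovich spectrum}

Let $\mcA$ be the category of commutative seminormed rings and contractive homomorphisms. It is compactly assembled but not locally finitely presentable \cite[Section~2.1]{Scholze}. Products consist of bounded families with the supremum seminorm. Filtered colimits are those of rings, with the infimum of the seminorms of representatives. Since representatives can be chosen within any $\varepsilon>0$ of the infimum, (P1) and (P2) follow from the corresponding properties of rings. An ultraproduct carries the limit seminorm.

Let $\mcP$ consist of the local rings with a multiplicative seminorm whose kernel is the maximal ideal, and of the isometric homomorphisms. A map $R\to Q$ with $Q\in\mcP$ induces a multiplicative seminorm $x\le|\cdot|_R$ on $R$. The map then factors uniquely and isometrically through the localization $R_{\ker x}$, equipped with the extension of $x$. So the local forms of $R$ are indexed by the Berkovich spectrum $\mathcal M(R)$.

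Localizations of rings are epic, which gives (E). An ultraproduct of admissible maps is isometric and reflects invertibility, which gives (L). Hence $\spec$ exists.

To find the topology of $\Spec R$, let $\mcF$ be an ultrafilter. Suppose that $R\to\rp\mcF R_{\ker x_i}$ extends to a contractive map on $R_{\ker x}$. Then $\lim_\mcF x_i(a)\le x(a)$ for all $a\in R$. When $x(a)\ne0$, the same inequality for $a^{-1}$ gives equality. Conversely, if $\lim_\mcF x_i(a)=x(a)$ for all $a$, then every $a\notin\ker x$ is invertible in the ultraproduct, and the resulting extension is isometric. Thus $\Spec R$ is $\mathcal M(R)$ with its usual compact Hausdorff topology, and its stalks are the rings $R_{\ker x}$.

\part{Obstructions to the existence of Spec}

\section{The two conditions}

\begin{example}[Condition (L) holds and (E) fails]\label{ex:E}
Let $\mcA=\Set$, let $\mcP$ be the terminal category, and let $U$ pick out $\{0,1\}$. Every map $R\to\{0,1\}$ is a local form. The only admissible map is an identity, so this is a Diers context and (L) holds. But the local form $\emptyset\to\{0,1\}$ violates (E), already for a principal ultrafilter. So $\Spec\emptyset$ does not exist.
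\end{example}

\begin{example}[Condition (E) holds and (L) fails]\label{ex:L}
Let $\mcA$ be the chain $0<1<\dots<\omega<\omega+1$, which is locally finitely presentable. Let $\mcP$ contain all objects, and all maps except $p\colon\omega\to\omega+1$. In the terminology of \cite{JPV}, this is given by the cone with components $1_\omega$ and $p$, whose summit $\omega$ is not finitely presentable.

The local forms are the identities and $p$. All admissible maps under $\omega$ are identities. It follows that this is a Diers context and, by Theorem~\ref{thm:Spec}, that $\Spec R$ exists for all $R$. Condition (E) holds in any poset. However, a non-principal ultraproduct of the admissible maps $n\to\omega+1$ is $p$ itself. So (L) fails, and $\spec$ does not exist.
\end{example}

In the usual finitary situations there is no such gap between $\Spec$ and $\spec$.

\begin{proposition}
Suppose that $\mcA$ is locally finitely presentable, and that $\mcP$ has filtered colimits preserved by $U$. If $\Spec R$ exists for all finitely presentable $R$ and $U$ is a right multi-adjoint, then $\spec$ exists.
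\end{proposition}

\begin{proof}
Let $p\colon R\to UP$ be a local form, and write $R$ as a filtered colimit of finitely presentable objects $R_j$. Factor $R_j\to UP$ through a local form $p_j\colon R_j\to UP_j$; this is functorial in $j$. A map from $R_j$ to an ultraproduct is induced by a family of maps indexed by a member of the ultrafilter. So $p_j\in\mcL$ by Theorem~\ref{thm:Spec}, and thus $p'=\colim p_j\in\mcL$.

We have $p=Uu\circ p'$ for a map $u\colon\colim P_j\to P$. Hence the local form through which $p'$ factors is $p$, say $p'=Uw\circ p$, and then $uw=1$. So $p$ is a retract of $p'$ and belongs to $\mcL$.
\end{proof}

\section{The ambient category}\label{sec:ambient}

For a complete lattice, (P2) is the directed distributive law. It implies (P1) and characterizes the continuous lattices \cite[Section~I-2]{Gierz}. These are the lattices in which every $a$ is the supremum of the elements \emph{way below} it, that is, of the $b$ such that every directed set with supremum $\ge a$ has a member $\ge b$.

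\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
One direction is Theorem~\ref{thm:spec}. For the other, let $\mcP$ be the discrete subcategory on all the elements of $\mcA$. It is multi-reflective, and (E) and (L) hold trivially. By assumption, the spectrum $Z$ of the least element exists, and it is a terminal $U$-space. Mapping one-point spaces to $Z$ shows that its points are the elements $a\in\mcA$, with stalk $a$ at $a$. Moreover, for every $\mcA$-space $X$, the map $x\mapsto\mcO_{X,x}$ is a continuous map $X\to Z$.

For $a\le b$, take the Sierpi\'nski space with stalk $a$ at the closed point and $b$ at the open point. It shows that the open subsets of $Z$ are upward closed.

For a directed set $D\subseteq\mcA$, take $X=D\sqcup\{\infty\}$. Its non-empty open sets are $W\cup\{\infty\}$, for $W$ a non-empty upper subset of $D$, and we put $\mcO(W\cup\{\infty\})=\inf W$. This is a sheaf with stalk $d$ at $d\in D$ and stalk $\sup D$ at $\infty$. It shows that every open subset of $Z$ containing $\sup D$ meets $D$.

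Now let $V\ni a$ be open and let $\sup D\ge a$. By the above, $V$ contains some $d\in D$, and then $\mcO_Z(V)\le\mcO_{Z,d}=d$. So $\mcO_Z(V)$ is way below $a$. As $a=\sup_{V\ni a}\mcO_Z(V)$, the lattice is continuous.
\end{proof}

Part~I of \cite{JPV} assumes that $\mcA$ is complete and cocomplete, that sheafification exists, and that stalks reflect isomorphisms. These assumptions do not suffice for the criterion, even together with (P1).

\begin{example}\label{ex:frame}
Let $\mcA$ be the frame of open subsets of $\bbN\sqcup\{\infty\}$, topologized by a non-principal ultrafilter as in Example~\ref{ex:test}. Like every frame, it satisfies (P1). Sheafification exists because sheaves are closed under objectwise infima.

To see that stalks reflect isomorphisms, we show that a sheaf $\mcO$ has $\mcO(V)=T$, where $T$ is the interior of $\bigcap_{x\in V}\mcO_x$. Clearly $\mcO(V)\subseteq T$. For $m\in T$, there is an open cover $(V_x)$ of $V$ with $m\in\mcO(V_x)$ for all $x$, and $\mcO(V)$ is the interior of $\bigcap_x\mcO(V_x)$. If $m\in\bbN$, this gives $m\in\mcO(V)$. If $m=\infty$, we now know that $T\setminus\{\infty\}\subseteq\mcO(V)\subseteq\mcO(V_x)$. So the open set $T$ is contained in every $\mcO(V_x)$, and hence in $\mcO(V)$.

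The frame is not continuous. Indeed, an open set $T\ni\infty$ contains an infinite set $M\subseteq\bbN$ outside the ultrafilter. The complements of the cofinite subsets of $M$ form a directed open cover with no member containing $T$. So $T$ is not way below the top element.
\end{example}

\part{Functor of points approach}

\section{Neighbourhoods and gluing}\label{sec:gluing}

From now on, $\Spec R$ is assumed to exist for all $R$. We write $\eta_X\colon X\to\Spec\Gamma X$ for the unit, and abbreviate $\eta_{Q^*}$ to $\eta_Q$.

A \emph{probe} of a $U$-space $X$ is a map $t\colon Q^*\to X$ with $Q\in\mcP$. Every point underlies a probe. By Proposition~\ref{prop:sheaves}(3), two maps of $U$-spaces that agree on all probes are equal. A probe $t$ of $\Spec S$ corresponds to a map $f_t\colon S\to UQ$, and $t=\Spec f_t\circ\eta_Q$.

For an open set $V\subseteq\Spec S$, let $r_V\colon S\to\mcO(V)$ be the canonical map. The inclusion of $V$ equals $\Spec r_V\circ\eta_V$.

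An open subspace of a spectrum need not be covered by spectra, and the following lemma is our substitute for distinguished open sets.

\begin{lemma}\label{lem:nbhd}
Let $W\subseteq\Spec S$ be open. Every $z\in W$ has an open neighbourhood $V$ such that $r_V$ lands in $W$.
\end{lemma}

\begin{proof}
Suppose not. For each open $V\ni z$, choose a map $g_V\colon\mcO(V)\to UQ_V$ such that the local form through which $g_Vr_V$ factors is a point $z_V\notin W$. Let $\mcF$ be the filter on the set of these $V$ generated by the sets $\{V'\mid V'\subseteq V\}$. The maps $\mcO(V)\to\prod_{V'\subseteq V}UQ_{V'}$ induce a map
\[UP_z=\colim_V\mcO(V)\to\rp\mcF UQ_V,\]
which solves the test $(g_Vr_V)$ at $z$. By Theorem~\ref{thm:single}, the $z_V$ converge to $z$ along $\mcF$. This contradicts $z_V\notin W$, since $\mcF$ is proper.
\end{proof}

\begin{lemma}\label{lem:localfixed}
For $Q\in\mcP$, the only open subset of $\Spec UQ$ containing the image of $\eta_Q$ is the whole space. The counit $UQ\to\Gamma\Spec UQ$ is an isomorphism.
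\end{lemma}

\begin{proof}
Write the identity of $UQ$ as $Uu\circ p_z$, so that $z$ is the image of $\eta_Q$. Let $W\ni z$ be open, and choose $V$ as in Lemma~\ref{lem:nbhd}. The map $p_z$ factors through $r_V$, and hence so does the identity. Thus the identity lands in $W$, and $W$ is the whole space.

It follows that the global sections are the stalk at $z$, and the counit is $p_z$. From $p_z\circ Uu\circ p_z=p_z$ and (E) for a principal ultrafilter, we get $p_z\circ Uu=1$. So $p_z$ is invertible.
\end{proof}

In particular, every map $\Spec UQ\to\Spec S$ is of the form $\Spec f_t$ for a probe $t$, and $f_t$ lands in $W$ if and only if $t$ lies in $W$.

\begin{proposition}\label{prop:glue}
Let $W\subseteq\Spec S$ be open, and let $\Sigma$ be a cosieve on $S$ consisting of maps that land in $W$. Suppose that the open sets $V$ with $r_V\in\Sigma$ cover $W$. Then for every $U$-space $X$ and every compatible family of maps $\alpha_f\colon\Spec S'\to X$, indexed by the $f\colon S\to S'$ in $\Sigma$, there is a unique map $\alpha\colon W\to X$ with $\alpha_f=\alpha\circ\Spec f$ for all $f\in\Sigma$.
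\end{proposition}

\begin{proof}
If $r_V\in\Sigma$, then $V\subseteq W$, and the restriction of $\alpha$ to $V$ must be $\alpha^V=\alpha_{r_V}\circ\eta_V$. This gives uniqueness.

For a probe $t$ of $V$, we have $f_t=\Gamma t\circ r_V\in\Sigma$. By naturality of $\eta$,
\[\alpha^V\circ t=\alpha_{r_V}\circ\Spec(\Gamma t)\circ\eta_Q=\alpha_{f_t}\circ\eta_Q .\]
The right-hand side does not depend on $V$. So the $\alpha^V$ agree on overlaps and glue to a map $\alpha$ with $\alpha\circ t=\alpha_{f_t}\circ\eta_Q$ for all probes $t$ of $W$.

Let $f\colon S\to S'$ be in $\Sigma$ and let $t'$ be a probe of $\Spec S'$. The probe $\Spec f\circ t'$ corresponds to $f_{t'}f$, so
\[\alpha\circ\Spec f\circ t'=\alpha_{f_{t'}f}\circ\eta_Q=\alpha_f\circ\Spec f_{t'}\circ\eta_Q=\alpha_f\circ t'.\]
Hence $\alpha\circ\Spec f=\alpha_f$.
\end{proof}

By Lemma~\ref{lem:nbhd}, Zariski cosieves satisfy the hypothesis with $W=\Spec S$. Therefore $NX$ is a sheaf for every $U$-space $X$.

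\section{Schemes and functors}\label{sec:schemes}

\subsection{Full faithfulness}

\begin{proposition}\label{prop:ff}
If $X$ is a scheme and $X'$ is any $U$-space, then every natural transformation $\beta\colon NX\to NX'$ equals $N\alpha$ for a unique map $\alpha\colon X\to X'$.
\end{proposition}

\begin{proof}
First let $X=W$ be open in $\Spec R$. By Lemma~\ref{lem:nbhd}, Proposition~\ref{prop:glue} applies to the cosieve of all maps landing in $W$. It gives a unique $\alpha$ with $\beta(\Spec f)=\alpha\circ\Spec f$ for all such $f$. By Lemma~\ref{lem:localfixed}, $\beta$ and $N\alpha$ then agree on local objects. For any $g\colon\Spec S\to W$ and any probe $t$ of $\Spec S$, we get
\[\beta(g)\circ t=\beta(g\circ\Spec f_t)\circ\eta_Q=\alpha\circ g\circ\Spec f_t\circ\eta_Q=\alpha\circ g\circ t .\]
So $\beta=N\alpha$.

In general, cover $X$ by open subspaces $W_i$ of spectra. The restrictions of $\beta$ to the $NW_i$ come from unique maps $W_i\to X'$. By uniqueness these agree on overlaps, so they glue to a map $\alpha$, which is the only candidate. For $g\colon\Spec S\to X$, the elements $\beta(g)$ and $\alpha\circ g$ agree on the Zariski cosieve of the cover $(g^{-1}W_i)$. They are equal because $NX'$ is a sheaf.
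\end{proof}

\subsection{The essential image}

Let $G\subseteq F$ be an open subfunctor and let $\xi\in F(S)$. By Lemma~\ref{lem:localfixed}, for every probe $t$ of $\Spec S$,
\begin{equation}\label{eq:open}
t\text{ lies in }W_\xi\iff(f_t)_*\xi\in G(UQ).
\end{equation}
Also, $\xi\in G(S)$ exactly when $W_\xi=\Spec S$. So an open subfunctor is determined by its values on local objects. Moreover, if open subfunctors $G_i$ cover $F$, then the corresponding open sets $W_{\xi,i}$ cover $\Spec S$ for every $\xi$.

If $W\subseteq X$ is open, then $NW\subseteq NX$ is open, with $W_g=g^{-1}W$. By Lemma~\ref{lem:localfixed}, an open cover of $X$ gives an open cover of $NX$.

\begin{lemma}\label{lem:opens}
Let $W$ be open in $\Spec R$. Then $W'\mapsto NW'$ is a bijection from the open subsets of $W$ to the open subfunctors of $NW$.
\end{lemma}

\begin{proof}
A probe $t$ lies in $W'$ if and only if $\Spec f_t$ belongs to $NW'$. This gives injectivity.

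Let $G\subseteq NW$ be open. For each $V$ such that $r_V$ lands in $W$, consider the element $\xi=\Spec r_V$ of $NW(\mcO(V))$ and the open set $V'=\eta_V^{-1}(W_\xi)\subseteq V$. Apply \eqref{eq:open} to $\eta_V\circ t$, for a probe $t$ of $V$. It shows that $t$ lies in $V'$ if and only if $\Spec f_t\in G(UQ)$. By Lemma~\ref{lem:nbhd} these $V$ cover $W$, so the union $W'$ of the $V'$ has the same property for all probes of $W$. Thus $G$ and $NW'$ agree on local objects, and are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
We have seen that $N$ takes schemes to schemes and is fully faithful on them. Let $F$ be a sheaf with an open cover $(G_i)$, each $G_i$ isomorphic to an open subfunctor of some $h_{R_i}$. By Lemma~\ref{lem:opens}, $G_i\cong NW_i$ with $W_i$ open in $\Spec R_i$.

The intersection $G_i\cap G_j$ is open in $G_i$, so it corresponds to $NW_{ij}$ for a unique open set $W_{ij}\subseteq W_i$. Proposition~\ref{prop:ff} gives isomorphisms $W_{ij}\cong W_{ji}$. By Lemma~\ref{lem:opens}, they take $W_{ij}\cap W_{ik}$ onto $W_{ji}\cap W_{jk}$, since both sets correspond to $G_i\cap G_j\cap G_k$. They satisfy the cocycle condition by faithfulness. So the $W_i$ glue to a scheme $X$.

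The isomorphisms $G_i\cong NW_i$ glue objectwise to an isomorphism between the subfunctors $\bigcup G_i\subseteq F$ and $\bigcup NW_i\subseteq NX$. For $\xi\in F(S)$, the maps $f$ with $f_*\xi\in\bigcup G_i$ form the Zariski cosieve of the cover $(W_{\xi,i})$. Hence every map from $\bigcup G_i$ to a sheaf extends uniquely to $F$. The same holds for $\bigcup NW_i\subseteq NX$. As $F$ and $NX$ are both sheaves, $F\cong NX$.

If $G_i\cong h_{R_i}$, we may take $W_i=\Spec R_i$, which gives the last assertion.
\end{proof}

\subsection{Comparison with representable charts}

Let $\mcA$ be locally finitely presentable and let $\mcP$ be given by cones as in \cite{JPV}. By \cite[Section~6]{JPV}, the sets $\Pts k$ for finite localizations $k\colon S\to K$ form a basis of $\Spec S$, and the open subspace $\Pts k$ is $\Spec K$. So in this case every scheme is covered by spectra.

The topology $J$ of \cite{JPV} is generated by the families of finite localizations whose sets $\Pts k$ cover $\Spec S$. Every Zariski cosieve contains such a family, so $J$-sheaves are sheaves in our sense. Conversely, each $NX$ is a $J$-sheaf by Proposition~\ref{prop:glue}, because $r_{\Pts k}$ factors through $k$. Thus Theorem~\ref{thm:schemes} holds equally for $J$-sheaves. It is therefore \cite[Theorem~2.6]{JPV} with the full faithfulness hypothesis removed and with $h_R$ in place of $yR$.

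\begin{remark}
If $R$ is finitely presentable, then $h_R$ is the $J$-sheafification of $yR$. Indeed, let $K$ range over the finite localizations of $S$ with $z\in\Pts k$. Both $\colim K$ and $\colim\Gamma\Spec K$ are the stalk at $z$, so $\colim yR(K)\to\colim h_R(K)$ is bijective. As this holds for all $S$ and $z$, the map $yR\to h_R$ is locally injective and locally surjective.
\end{remark}

For general $R$ this fails, and no other topology repairs it.

\begin{example}\label{ex:notopology}
Let $\mcA$ be the category of pairs $(B,M)$ consisting of a Boolean algebra and a set. Let $\mcP$ be the full subcategory of the pairs $(2,M)$. It is defined by the cone that sets a Boolean variable to $0$ or $1$, together with the empty cone on the trivial algebra. By Proposition~\ref{prop:basis}, $\Spec(B,M)$ is the Stone space of $B$, and its structure sheaf is constant with value $(2,M)$. So $h_{(2,1)}(B,M)$ is the set of locally constant functions from the Stone space to $M$, and $h_{(2,\bbN)}(B,M)$ is the set of sequences of such functions. The maps from the representables are given by constant functions.

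Let $S=(B,\{0,1\})$, where $B$ has Stone space $C=\{0,1\}^\bbN$. Let $\xi\in h_{(2,\bbN)}(S)$ be the sequence of coordinate functions. A map $f\colon S\to(B',M')$ consists of a continuous map $a$ from the Stone space of $B'$ to $C$, and a map $b\colon\{0,1\}\to M'$. Let $\Sigma$ be the cosieve of those $f$ for which $f_*\xi$ comes from $y(2,\bbN)$. It consists of the $f$ for which $a$ or $b$ is constant.

For any function $\chi\colon C\to\{0,1\}$, the constant functions $b\chi a$ form a compatible family for $h_{(2,1)}$ on $\Sigma$. All local forms of $S$ lie in $\Sigma$, so an amalgamation would have to be $\chi$. There is none when $\chi$ is discontinuous.

If $y(2,\bbN)\to h_{(2,\bbN)}$ were a sheafification, then $\Sigma$ would be covering, and $h_{(2,1)}$ would not be a sheaf. Hence there is no Grothendieck topology on $\mcA^\op$ for which all the maps $yR\to h_R$ are sheafifications.
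\end{example}

\end{document}
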